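\documentclass[11pt, a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Zp}{\mathbb Z_{(p)}}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\LL}{\mathbb L}
\newcommand{\FL}{F\mathbb L}
\newcommand{\FO}{F\Omega}
\newcommand{\ol}{\overline}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fq}{\mathfrak q}

\title[The graph of Frobenius and regularity]{The graph of Frobenius and the Frobenius--Witt regularity criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Frobenius--Witt cotangent complex of a $p$-torsionfree $\Zp$-algebra $R$ is, up to a shift, a direct summand of the ordinary cotangent complex of the $p$-th power map $R\to R/p$. The proof is a one-line differentiation along the graph of Frobenius. Shimada's derived regularity criterion follows, because for a regular local ring $R$ with $R/p$ $F$-finite this map is a finite complete intersection.
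\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{Sai22}, T.~Saito attached to a $\Zp$-algebra $R$ the module $\FO_R$ of Frobenius--Witt differentials and used it to detect regularity in mixed characteristic. M.~Hochster and J.~Jeffries \cite{HJ24} found such a criterion independently. By deriving the functor $\FO$, K.~Shimada obtained the Frobenius--Witt cotangent complex $\FL_R$ and proved the following theorem \cite[Theorem 1.5 and Corollary 6.17]{Shi26}.

\begin{theorem}[Theorem \ref{thm:main}]\label{thm:intro-main}
Let $R$ be a $p$-torsionfree noetherian local ring whose residue field $k$ has characteristic $p$, and suppose that $R/p$ is $F$-finite. Then $R$ is regular if and only if $\FL_R$ is a free $R/p$-module of rank $\dim R+\log_p[k:k^p]$, placed in degree $0$.
\end{theorem}

Shimada's proof passes to the completion and covers it by a perfectoid ring. It uses a fiber sequence for $\FL$, the vanishing of $\FL$ for perfectoid rings and a separate finiteness lemma, and it quotes \cite{Tak26} for the converse. Z.~Mao later showed, by a shorter argument and without $F$-finiteness, that a noetherian ring with $p$ in its Jacobson radical is regular if and only if $\FL$ is flat \cite[Theorem 5.2]{Mao26}. He compares the derived fiber of $\FL_R$ at a prime with the cotangent complex of the residue field, applies the Andr\'e--Quillen characterization of regular local rings, and obtains flatness by going through every localization $R_{\mathfrak p}$. Theorem \ref{thm:intro-main} follows once finite generation and Saito's formula for the rank are added. R.~Ishizuka and Shimada \cite{IS26} have since related Mao's criterion to a prismatic criterion of Bhatt and Mathew.

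In this paper, we deduce Theorem \ref{thm:intro-main} from one identity, which needs neither regularity nor finiteness. Let $\varphi_R:R\to R/p$ be the ring map $a\mapsto a^p$, and let $\LL_{\varphi_R}$ be its ordinary cotangent complex.

\begin{theorem}[Theorem \ref{thm:split}]\label{thm:intro-split}
For every $p$-torsionfree $\Zp$-algebra $R$, there is an equivalence
\[\LL_{\varphi_R}\simeq \FL_R[1]\oplus \LL_{(R/p)/\Fp}\]
in $\mathcal D(R/p)$.
\end{theorem}

Indeed, for a polynomial ring $\Zp[x]$, the graph of Frobenius modulo $p$ is cut out in $\Zp[x,y]$ by $p$ and $x-y^p$. Its conormal module is $\FO$, and both equations have derivative zero modulo $p$ with respect to $y$. This proves the theorem for polynomial rings, functorially, and hence in general.

If $R$ is regular and $R/p$ is $F$-finite, then $\varphi_R$ is a finite map from a regular ring to a hypersurface. So $\LL_{\varphi_R}$ is a complex of finite free modules in degrees $1$ and $0$. Its summand $\FL_R[1]$ lives in degrees $\ge1$, and must therefore be a finite free module in degree $1$. Thus the vanishing of higher homology, finite generation and freeness are obtained in a single step. A dimension count at the closed point gives the rank and the converse.

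Beyond elementary commutative algebra, we use only the three textbook facts (L1)--(L3) of Section \ref{sec:prelim}. We need no fiber sequence for $\FL$, no computation of $\FL$ for fields or perfectoid rings, no finiteness lemma, no fiberwise flatness criterion and no homological characterization of regularity. We do not recover Mao's theorem for rings that are not $F$-finite.

Several ingredients come from earlier work. The conormal class of $a-b^p$ in Lemma \ref{lem:D} is Saito's construction; see \cite[(1.9)]{Sai20} and \cite[Section 4]{Sai22}, where $\FO$ is compared with $H_1$ of cotangent complexes. The dimension count is \cite[Proposition 2.6]{Sai22}, which we reprove. In characteristic $p$, the cotangent complex of Frobenius is well known to split, and this is a standard way to prove finiteness; see \cite[Remark 4.1.16]{BBST26} and \cite[Lemma 6.15]{Shi26}. Theorem \ref{thm:intro-split} is an analogue in mixed characteristic. The closest result known to us is Mao's description of $\FL_R$ as the fiber of a map $\LL_{R/\mathbb Z}\otimes^L_{R,\varphi_R}R/p\to (R/p)[1]$ \cite[Theorem 1.2]{Mao26}, of which Proposition \ref{prop:graph} can be viewed as a conormal form. His regularity criterion does not use that description. We have not found the splitting of Theorem \ref{thm:intro-split}, or this use of it, in the literature.

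\vspace{2mm}
\textbf{Structure of this paper}.
\begin{itemize}
\item In Section \ref{sec:prelim}, we fix the definitions and state the facts that we quote.
\item In Section \ref{sec:conormal}, we identify $\FO$ with a conormal module, first for polynomial rings and then at a closed point.
\item In Section \ref{sec:main}, we prove the splitting and the regularity criterion.
\end{itemize}

\vspace{2mm}
\textbf{Notations}. Rings are commutative with unit, and $p$ is a fixed prime. For a ring $A$, we put $\ol A:=A/p$ and write $\varphi_A:A\to\ol A$ for $a\mapsto a^p$. Thus $\ol A$ is $F$-finite exactly when $\varphi_A$ is finite. Complexes are graded homologically. A polynomial algebra may have infinitely many variables, and $A[E]$ is the polynomial $A$-algebra on a set $E$. Unlabelled tensor products are over $\Zp$. We put $P(X,Y):=((X+Y)^p-X^p-Y^p)/p\in\mathbb Z[X,Y]$.

\section{Definitions and preliminaries}\label{sec:prelim}

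In this section, we recall the objects in Theorem \ref{thm:intro-main} and record two formal consequences of their definitions.

\begin{definition}[\cite{Sai22}]
Let $A$ be a $\Zp$-algebra and $M$ an $\ol A$-module. A \emph{Frobenius--Witt derivation} is a map $w:A\to M$ satisfying
\[w(a+a')=w(a)+w(a')-P(a,a')w(p),\qquad w(aa')=a^pw(a')+a'^pw(a).\]
The universal one is denoted by $w:A\to\FO_A$. Its values generate the $\ol A$-module $\FO_A$.
\end{definition}

Saito allows all $A$-modules $M$, which gives the same $\FO_A$ by \cite[Lemma 1.2]{Sai22}.

\begin{definition}[\cite{Shi26}]\label{def:FL}
Let $R$ be a $p$-torsionfree $\Zp$-algebra, and let $S_\bullet\to R$ be a simplicial resolution by polynomial $\Zp$-algebras. The \emph{Frobenius--Witt cotangent complex} $\FL_R\in\mathcal D(\ol R)$ is the complex associated with the simplicial module $\FO_{S_\bullet}\otimes_{\ol S_\bullet}\ol R$.
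\end{definition}

This is the animation of $\FO$, one of the equivalent definitions in \cite[Section 4]{Shi26}; see also Remark \ref{rem:def}.

\begin{lemma}\label{lem:H0}
We have $H_0(\FL_R)\cong\FO_R$.
\end{lemma}
\begin{proof}
A linear map from $H_0(\FL_R)$ to an $\ol R$-module $M$ is a Frobenius--Witt derivation $w:S_0\to M$ with $wd_0=wd_1$. Since $R$ is the set-theoretic coequalizer of $d_0,d_1:S_1\to S_0$, this is the same as a Frobenius--Witt derivation $R\to M$.
\end{proof}

\begin{lemma}\label{lem:subring}
Let $w:A\to M$ be a Frobenius--Witt derivation and $N\subseteq M$ a submodule containing $w(p)$. Then $w^{-1}(N)$ is a $\Zp$-subalgebra of $A$ containing all $p$-th powers.
\end{lemma}
\begin{proof}
Modulo $N$, the map $w$ is additive. The product rule shows that $w^{-1}(N)$ is closed under multiplication. It also gives $w(1)=0$, $w(u^{-1})=-u^{-2p}w(u)$ for a unit $u$, and $w(a^p)=pa^{p(p-1)}w(a)=0$.
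\end{proof}

We quote the following facts. Here $\LL_{B/A}$ is the functorial complex of free $B$-modules given by the standard resolution.

\begin{itemize}
\item[(L1)] (Homotopy invariance, \cite[II.1.2]{Ill71}.) Let $A_\bullet\to B_\bullet$ be a map of simplicial rings augmented over a ring map $A\to B$. If $A_\bullet\to A$ and $B_\bullet\to B$ are weak equivalences, then the total complex of $[n]\mapsto\LL_{B_n/A_n}\otimes_{B_n}B$ is quasi-isomorphic to $\LL_{B/A}$.

\item[(L2)] (The naive cotangent complex, \cite[Tags 00S1, 08RB, 08SL]{Sta26}.) For a presentation $B=Q/J$ with $Q$ a polynomial $A$-algebra, put
\[\mathrm{NL}(Q):=\bigl[\,J/J^2\xrightarrow{\ d\ }\Omega_{Q/A}\otimes_QB\,\bigr]\]
in degrees $1$ and $0$. There are canonical chain maps
\begin{equation}\label{eq:zigzag}
\LL_{B/A}\longrightarrow \mathrm{NL}(A[B])\longleftarrow \mathrm{NL}(A[Q])\longrightarrow \mathrm{NL}(Q),
\end{equation}
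functorial in $A\to Q\to B$ and compatible with filtered colimits. The last two are homotopy equivalences. The first is a quasi-isomorphism if $Q$ is noetherian and $J_\fq$ is generated by a regular sequence for every maximal ideal $\fq\supseteq J$.

\item[(L3)] (Complete intersections, \cite[Theorem 21.2]{Mat86}.) Let $Q$ be a regular local ring and $J$ a proper ideal. If $Q/J$ is isomorphic to the quotient of some regular local ring by a regular sequence, then $J$ is generated by a regular sequence.
\end{itemize}

\section{Frobenius--Witt differentials via conormal modules}\label{sec:conormal}

In this section, we construct a Frobenius--Witt derivation with values in a conormal module, following Saito, and apply it twice.

\begin{lemma}\label{lem:D}
Let $g:A\to B$ be a map from a $\Zp$-algebra to an $\Fp$-algebra. Suppose that $a\mapsto g(a)^p$ factors into ring maps $A\xrightarrow{\iota}Q\xrightarrow{\pi}B$, where $\pi$ is surjective with kernel $J$. Regard the $B$-module $J/J^2$ as an $\ol A$-module through $g$. Then
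\[D(a):=\iota(a)-b^p \bmod J^2,\qquad\text{where } b\in Q \text{ and } \pi(b)=g(a),\]
is a well-defined Frobenius--Witt derivation $A\to J/J^2$.
\end{lemma}
\begin{proof}
The element $\iota(a)-b^p$ lies in $J$. Since $p\in J$, changing $b$ by an element of $J$ changes $b^p$ by an element of $pJ+J^p\subseteq J^2$. Taking $b=0$ gives $D(p)=p$. If $b,b'$ lift $g(a),g(a')$, then
\begin{align*}
\iota(a+a')-(b+b')^p&=(\iota(a)-b^p)+(\iota(a')-b'^p)-P(b,b')\,p,\\
\iota(aa')-(bb')^p&=\iota(a)\,(\iota(a')-b'^p)+b'^p\,(\iota(a)-b^p).
\end{align*}
These are the two required rules, because $\pi$ sends $P(b,b')$, $\iota(a)$ and $b'^p$ to $g(P(a,a'))$, $g(a)^p$ and $g(a')^p$.
\end{proof}

Let $S$ be a polynomial $\Zp$-algebra. Then $\varphi_S$ has a presentation which is functorial in $S$, namely the graph of Frobenius:
\begin{equation}\label{eq:graph}
S\xrightarrow{\ a\mapsto a\otimes1\ }S\otimes S\xrightarrow{\ a\otimes b\mapsto a^pb\ }\ol S.
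\end{equation}
Let $I$ be the kernel of the second map.

\begin{prop}\label{prop:graph}
The rule $w(a)\mapsto a\otimes1-1\otimes a^p$ defines an isomorphism $\FO_S\cong I/I^2$ of free $\ol S$-modules, and the differential of $\mathrm{NL}(S\otimes S)$ is zero. Hence there is an isomorphism of complexes
\[\mathrm{NL}(S\otimes S)\cong\FO_S[1]\oplus\Omega_{\ol S/\Fp},\]
functorial for all maps of polynomial $\Zp$-algebras.
\end{prop}
\begin{proof}
The map $\FO_S\to I/I^2$ exists by Lemma \ref{lem:D}, with $g$ the projection $S\to\ol S$ and $b=1\otimes a$. Its formula shows that it is functorial.

Let $(x_\lambda)_{\lambda\in\Lambda}$ be the variables of $S$. Put $y_\lambda:=1\otimes x_\lambda$ and $u_\lambda:=x_\lambda\otimes1-y_\lambda^p$. Then $S\otimes S$ is the polynomial $\Zp$-algebra on the $y_\lambda$ and the $u_\lambda$, and $I$ is generated by $p$ and the $u_\lambda$. So these generators form a basis of $I/I^2$ over $\ol S$. They are the images of $w(p)$ and the $w(x_\lambda)$, which generate $\FO_S$ by Lemma \ref{lem:subring}. Hence the map is an isomorphism.

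Finally, $\Omega_{(S\otimes S)/S}\otimes_{S\otimes S}\ol S$ is identified with $\Omega_{\ol S/\Fp}$ through the second tensor factor. In this module we have $dp=0$ and $du_\lambda=-py_\lambda^{p-1}dy_\lambda=0$.
\end{proof}

\begin{remark}\label{rem:def}
Shimada first introduces $\FL_R$ as the object corepresenting $(M,m)\mapsto\operatorname{Hom}_{/R}(R,W_2(R,M,m))$ on pointed connective $\ol R$-modules. Here $W_2(R,M,m)$ is the animated form of the ring structure on $R\times M$ whose sections are the Frobenius--Witt derivations with $w(p)=m$. The agreement with Definition \ref{def:FL} is formal. For $S$ as above with a map $S\to R$, the section $a\mapsto(a,w(a))$ of $W_2(S,\FO_S,w(p))$ induces a natural map
\[\operatorname{Hom}_{\ol R/}(\FO_S\otimes_{\ol S}\ol R,M)\longrightarrow\operatorname{Hom}_{/R}(S,W_2(R,M,m)).\]
Since $w(p)$ and the $w(x_\lambda)$ form a basis of $\FO_S$, evaluation on the variables identifies this map with the identity of $M^\Lambda$. Now take $S=S_n$ and pass to the limit over $[n]\in\Delta$.
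\end{remark}

The second application is Saito's dimension formula.

\begin{prop}\label{prop:count}
Let $(R,\fm,k)$ be a noetherian local ring of residue characteristic $p$ with $[k:k^p]=p^r<\infty$. Then
\[\dim_k(\FO_R\otimes_Rk)=\dim_k\fm/\fm^2+r.\]
\end{prop}
\begin{proof}
Let $x_1,\dots,x_e$ be minimal generators of $\fm$, and let $t_1,\dots,t_r\in R$ lift a $p$-basis of $k$. We show that the $w(x_i)$ and $w(t_j)$ form a basis of $V:=\FO_R\otimes_Rk$.

Let $N\subseteq V$ be their span. For $a,a'\in\fm$ and $c\in R$, we have $w(a+a')=w(a)+w(a')$ and $w(ca)=c^pw(a)$ in $V$. So $N$ contains $w(\fm)$, and in particular $w(p)$. By Lemma \ref{lem:subring}, $w^{-1}(N)$ is a subring containing $\fm$, the $t_j$ and all $p$-th powers. It is therefore $R$, and $N=V$.

For independence, let $g:R\to k$ be the projection and put $Q:=R[T_1,\dots,T_r]$. Define a surjection $\pi:Q\to k$ by $a\mapsto g(a)^p$ on $R$ and $T_j\mapsto g(t_j)$, and let $J$ be its kernel. Put $U_j:=t_j-T_j^p$. Then $Q$ is free of rank $p^r$ over the polynomial subring $R[U]=R[U_1,\dots,U_r]$. The maximal ideal $\fn:=(\fm,U_1,\dots,U_r)$ of $R[U]$ lies in $J$. Both sides of the surjection $Q/\fn Q\to k$ have dimension $p^r$ over $R[U]/\fn$, so $J=\fn Q$. By flatness,
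\[J/J^2\cong\fn/\fn^2\otimes_{R[U]}Q,\]
which has the $x_i$ and $U_j$ as a basis over $Q/J=k$. Lemma \ref{lem:D} gives a $k$-linear map $V\to J/J^2$ with $w(x_i)\mapsto x_i$ (take $b=0$) and $w(t_j)\mapsto U_j$ (take $b=T_j$). Hence the $w(x_i)$ and $w(t_j)$ are linearly independent.
\end{proof}

\section{The splitting and an application to the regularity criterion}\label{sec:main}

In this section, we pass from Proposition \ref{prop:graph} to arbitrary $p$-torsionfree rings, and then prove the main theorem.

\begin{theorem}\label{thm:split}
Let $R$ be a $p$-torsionfree $\Zp$-algebra. Then $\LL_{\varphi_R}\simeq\FL_R[1]\oplus\LL_{\ol R/\Fp}$ in $\mathcal D(\ol R)$.
\end{theorem}
\begin{proof}
Let $S$ be a polynomial $\Zp$-algebra, and apply (L2) to the presentation \eqref{eq:graph}. By Proposition \ref{prop:graph}, the maps \eqref{eq:zigzag} connect $\LL_{\varphi_S}$ with $\FO_S[1]\oplus\Omega_{\ol S/\Fp}$, functorially in $S$. If $S$ has finitely many variables, they are quasi-isomorphisms, because $I$ is generated by the regular sequence $p,(u_\lambda)$. The same then holds for every $S$, by a filtered colimit. Both ends are complexes of free $\ol S$-modules in degrees $\ge0$, so all three maps are homotopy equivalences. In particular, they remain quasi-isomorphisms after any base change.

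Now choose $S_\bullet\to R$ as in Definition \ref{def:FL}. Take $S=S_n$, change base along $\ol S_n\to\ol R$ and form total complexes. We obtain
\[\operatorname{Tot}\bigl(\LL_{\varphi_{S_\bullet}}\otimes_{\ol S_\bullet}\ol R\bigr)\simeq\FL_R[1]\oplus\bigl(\Omega_{\ol S_\bullet/\Fp}\otimes_{\ol S_\bullet}\ol R\bigr).\]
Since $R$ and the $S_n$ are $p$-torsionfree, $\ol S_\bullet\to\ol R$ is a resolution by polynomial $\Fp$-algebras. Thus the last summand is $\LL_{\ol R/\Fp}$. The maps $\varphi_{S_n}$ form a map of simplicial rings $S_\bullet\to\ol S_\bullet$ over $\varphi_R$, so the left-hand side is $\LL_{\varphi_R}$ by (L1).
\end{proof}

\begin{theorem}\label{thm:main}
Let $(R,\fm,k)$ be a $p$-torsionfree noetherian local ring of residue characteristic $p$ such that $R/p$ is $F$-finite, and put $r:=\log_p[k:k^p]$. The following are equivalent:
\begin{enumerate}
\item $R$ is regular;
\item $\FL_R$ is a free $R/p$-module of rank $\dim R+r$, placed in degree $0$.
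\end{enumerate}
\end{theorem}
\begin{proof}
The field $k$ is a quotient of $\ol R$, so $r$ is finite.

$(1)\Rightarrow(2)$. Since $\varphi_R$ is finite, it has a presentation $\ol R=Q/J$ with $Q=R[T_1,\dots,T_n]$. As $\ol R$ is local, exactly one maximal ideal $\fq$ of $Q$ contains $J$, and $Q_\fq/J_\fq=\ol R$. The local ring $Q_\fq$ is regular, since $\fq$ lies over $\fm$ and $Q_\fq$ is flat over $R$ with regular closed fiber. The ring $\ol R=R/p$ is also the quotient of the regular local ring $R$ by a non-zerodivisor. By (L3), $J_\fq$ is generated by a regular sequence. Hence $J/J^2=J_\fq/J_\fq^2$ is finite free over $\ol R$, and (L2) gives
\[\LL_{\varphi_R}\simeq C:=\bigl[\,J/J^2\to\ol R^{\,n}\,\bigr],\]
a complex of finite free modules in degrees $1$ and $0$.

By Theorem \ref{thm:split}, for every $\ol R$-module $M$, the module $H_i(\FL_R\otimes^L_{\ol R}M)$ is a direct summand of $H_{i+1}(C\otimes_{\ol R}M)$. It therefore vanishes for $i\ge1$. Taking $M=\ol R$ and using Lemma \ref{lem:H0}, we see that $\FL_R\simeq\FO_R$ and that $\FO_R$ is a summand of the finitely generated module $H_1(C)$. Taking $M=k$, we get $\operatorname{Tor}_1^{\ol R}(\FO_R,k)=0$. So $\FO_R$ is finite free. By Proposition \ref{prop:count}, its rank is $\dim_k\fm/\fm^2+r=\dim R+r$.

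$(2)\Rightarrow(1)$. By Lemma \ref{lem:H0}, $\FO_R\otimes_Rk$ has dimension $\dim R+r$. Proposition \ref{prop:count} then gives $\dim_k\fm/\fm^2=\dim R$, so $R$ is regular.
\end{proof}

\end{document}
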